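# A short proof of the Shuval–Tal universal coding theorem for processes with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuval and Tal proved that a uniformly mixing, uniformly forgetful family of finite-state input–output processes with a common input law admits universal codes at every rate below its infimal information rate. At length $\Lambda$, their codes have error probability $2^{-\Lambda^\beta}$ for any $\beta<1/2$, and complexity $O(\Lambda\log\Lambda)$. We give a short, self-contained proof by concatenation. It does not use forgetfulness, and it yields deterministic codes with exponentially small maximal error probability and linear complexity.

## 1. Introduction

### Setting

A *FAIM process* is a stationary process $(S_j,X_j,Y_j)_{j\in\mathbb Z}$ over finite alphabets with two properties. The states $S_j$ form an irreducible aperiodic Markov chain. Given $S_{j-1}$, the triple $(S_j,X_j,Y_j)$ is independent of all earlier triples. The input $X_j$ is binary.

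We consider a possibly infinite family $(P_\theta)$ of FAIM processes. All members have the same input law $P$, and each has its states in a fixed finite set $\mathcal S$. The output alphabet may depend on $\theta$. We write $P(x)$ and $P_\theta(x,y)$ for the probabilities of finite words. Logarithms are binary, and
$$I^*=\inf_\theta\ \lim_{n\to\infty}\tfrac1n I_\theta(X_1^n;Y_1^n).$$

A codeword $x$ must have $P(x)>0$. It produces the output $y$ with probability
$$W_\theta(y\mid x)=P_\theta(x,y)/P(x).$$
The decoder knows $\theta$ and the encoder does not. As usual, the code is designed and stored in advance, and arithmetic operations and memory accesses have unit cost.

The *upper mixing bound* says that there are finite constants $\psi_0,\psi_1,\ldots$ tending to $1$ such that, for all $\theta$,
$$P_\theta(E\cap F)\le\psi_g\,P_\theta(E)\,P_\theta(F)\tag{1}$$
whenever $E$ depends only on $(X_j,Y_j)_{j\le0}$ and $F$ only on $(X_j,Y_j)_{j>g}$. We write $\psi=\psi_0$.

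Necessarily $\psi_g\ge1$. By induction, events $E_1,\dots,E_n$ that depend on disjoint time intervals, separated by gaps of at least $g$ symbols, satisfy
$$P_\theta(E_1\cap\dots\cap E_n)\le\psi_g^{\,n}\prod_i P_\theta(E_i).\tag{2}$$

### Previous results

**Theorem A** (Shuval and Tal [1, Theorem 1]). *Assume (1) and a matching lower bound with constants $\phi_g\to1$. Assume also forgetfulness: $I_\theta(S_1;S_k\mid X_1^k,Y_1^k)$ and $I_\theta(S_1;S_k\mid Y_1^k)$ tend to $0$ uniformly in $\theta$. Then for every $R<I^*$ and $\beta<1/2$ there are codes of growing lengths $\Lambda$ and rate at least $R$, with error probability at most $2^{-\Lambda^\beta}$ for every $\theta$, and with encoding and decoding complexity $O(|\mathcal S|^3\Lambda\log\Lambda)$.*

To our knowledge, [1] contains the only previous proof. It builds a slow polarizing transform, compares it with an observation-truncated transform of a block-independent process, cascades such transforms, and appends a fast polarization stage. It also imports fast polarization under memory [2, 3], Honda–Yamamoto shaping [4] and trellis decoding [5]. Its error probability is averaged over messages, and its codes may use common randomness.

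Related results cover other settings. Universal polar codes for memoryless channels are due to Hassani and Urbanke [6] and to Şaşoğlu and Wang [7]. Guruswami, Nakkiran and Sudan [8] treat a single known additive Markov channel. Compound coding theorems without complexity bounds appear in [9] for memoryless channels and in [10] for finite-state channels. For a memoryless channel, Forney's concatenation [11] with a linear-time outer code gives exponentially small error in linear time [12, 13].

### The result

**Theorem B.** *Assume only (1). For every $R<I^*$ there are $\kappa>0$ and deterministic codes of growing lengths $\Lambda$ such that:*

1. *the rate is at least $R$;*
2. *for every $\theta$ and every message, the error probability is at most $2^{-\kappa\Lambda}$;*
3. *encoding and decoding take $O(\Lambda)$ operations, uniformly in $\theta$.*

The constants depend only on $R$ and the family. For large $\Lambda$, the error is therefore below $2^{-\Lambda^\beta}$ and the operation count is below $\Lambda\log\Lambda$. Discarding finitely many codes gives Theorem A in full.

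The obstacle to concatenation is that $W_\theta$ is defined by conditioning on an input with memory. A concatenation of legal words may have probability zero, and otherwise the channel need not factor over its blocks.

We show that a set of words of constant probability can be concatenated freely. On these words the channel is bounded by a memoryless one, up to a factor $K$ per block, where **$K$ does not depend on the block length** (Lemma 1). This set contains a universal inner code with arbitrarily small error (Lemma 2). An outer code correcting a constant fraction of errors (Lemma 3) then absorbs the factor $K$.

The new contributions are this argument and the stronger statement. Lemma 2 adapts classical random coding. Lemma 3 is Spielman's [12], and we include its proof. Beyond elementary probability and entropy, we use two outside facts:

- An irreducible aperiodic finite Markov chain converges to its stationary law, which is positive.
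- Hoeffding's inequality [14]: a sum of $\ell$ independent $[0,h]$-valued variables falls at least $t$ below its mean with probability at most $e^{-2t^2/(\ell h^2)}$.

Theorem A does not specify a type of code. The codes of Theorem B are not polar codes, their constants are large, and we make no claim about the particular transform of [1]. An optional appendix gives a second ending that uses Arıkan's transform and successive-cancellation decoding.

## 2. Words that can be concatenated

As in constrained coding [15], we use words that lead from a fixed state back to itself. We also keep track of their probabilities.

**Lemma 1.** *There is a constant $K$ such that, for every large $m$, some set $G_m\subseteq\{0,1\}^m$ with $P(G_m)\ge1/K$ has the following property. For all $n$ and all $x_1,\dots,x_n\in G_m$, we have $P(x_1\cdots x_n)>0$, and for all $\theta$ and all outputs,*
$$W_\theta(y_1\cdots y_n\mid x_1\cdots x_n)\le K^n\prod_{i=1}^n W_\theta(y_i\mid x_i).\tag{3}$$

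*Proof.* Fix one member of the family and one of its states $s$, of stationary probability $\pi>0$. For this member let
$$L(x)=\Pr(S_0=s,\ X_1^m=x,\ S_m=s)\le P(x).$$
Put $\alpha=\pi^2/3$ and $G_m=\{x:L(x)>\alpha P(x)\}$.

The sum $\sum_xL(x)=\Pr(S_0=S_m=s)$ tends to $\pi^2$, so it is at least $2\alpha$ for large $m$. Words outside $G_m$ contribute at most $\alpha$ to it. Hence $P(G_m)\ge\alpha$.

Now count only the state paths that visit $s$ at times $0,m,\dots,nm$. The Markov property gives
$$P(x_1\cdots x_n)\ge\pi\prod_i\frac{L(x_i)}{\pi}\ge\alpha^n\prod_iP(x_i)>0.$$
The resulting bound involves only the common input law, so we may use it for every $\theta$. By (2),
$$P_\theta(x_1\cdots x_n,\ y_1\cdots y_n)\le\psi^n\prod_iP_\theta(x_i,y_i).$$
Divide, and take $K=\psi/\alpha$. ∎

## 3. A universal inner code

**Lemma 2.** *Let $0<r<I^*$ and $\varepsilon>0$. For arbitrarily large $m$, with $b=\lceil rm\rceil$, there are an encoder $c:\{0,1\}^b\to G_m$ and decoders $D_\theta$ whose error probability over $W_\theta$ is at most $\varepsilon$, for every $\theta$ and every message. The running time of $D_\theta$ is bounded independently of $\theta$.*

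*Proof.* Under any fixed member of the family, $(S_j,X_j)$ is a finite Markov chain. Choose an integer $B\ge1$ such that its nonzero initial and transition probabilities are all at least $2^{-B}$. Then every word $a$ of length $k$ has $P(a)=0$ or $P(a)\ge2^{-Bk}$.

Put $\delta=(I^*-r)/4$, and fix $k$ so large that
$$\log(2\psi)\le\delta k\qquad\text{and}\qquad\psi_k\le e^{\delta^2/B^2}.$$
We take $m=2\ell k$ and will let $\ell\to\infty$.

**Step 1: scores.** By subadditivity, $H(X_1^k)$ and $H(Y_1^k)$ are at least $k$ times the corresponding entropy rates. Taking expected logarithms in (2) gives
$$H(X_1^{nk},Y_1^{nk})\ge n\bigl(H(X_1^k,Y_1^k)-\log\psi\bigr),$$
so $H(X_1^k,Y_1^k)$ exceeds $k$ times the joint entropy rate by at most $\log\psi$. Hence, for every $\theta$,
$$I_\theta(X_1^k;Y_1^k)\ge kI^*-\log\psi.\tag{4}$$

The decoder replaces an output word $w$ of length $k$ by its *score table*
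$$z(a)=\Bigl\lfloor\log\max\Bigl\{1,\frac{P_\theta(a\mid w)}{P(a)}\Bigr\}\Bigr\rfloor,\qquad a\in\{0,1\}^k,$$
where undefined ratios count as $0$. Since a maximum of two nonnegative numbers is at most their sum, every table lies in
$$\mathcal Z=\Bigl\{z:\{0,1\}^k\to\{0,1,\dots,Bk\}\ :\ \sum_aP(a)2^{z(a)}\le2\Bigr\}.$$
This set is finite and does not depend on $\theta$. Rounding loses at most $1$, so by (4) the true input has expected score at least $kI^*-\log(2\psi)\ge k(I^*-\delta)$.

**Step 2: a threshold test.** Cut $x\in\{0,1\}^m$ into pieces $a_1,\dots,a_{2\ell}$ of length $k$. Say that $x$ *matches* $z=(z_1,\dots,z_{2\ell})\in\mathcal Z^{2\ell}$ if
$$\sum_jz_j(a_j)\ge m(I^*-2\delta).$$
Write $X=X_1^m$, and let $Z$ be the sequence of score tables of the pieces of $Y_1^m$.

If $X$ does not match $Z$, then either the odd pieces or the even pieces have total score below $\ell k(I^*-2\delta)$. Pieces of the same parity are separated by gaps of $k$ symbols. By (2), their joint law is at most $\psi_k^\ell$ times the law of independent copies. Hoeffding's inequality gives
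$$P_\theta(X\text{ does not match }Z)\le2\psi_k^\ell e^{-2\ell\delta^2/B^2}\le2e^{-\ell\delta^2/B^2}.\tag{5}$$

For any fixed $z\in\mathcal Z^{2\ell}$, (2) gives $\sum_xP(x)2^{\sum_jz_j(a_j)}\le(2\psi)^{2\ell}\le2^{\delta m}$. Markov's inequality then gives
$$P\{x:x\text{ matches }z\}\le2^{-m(I^*-3\delta)}=2^{-m(r+\delta)}.\tag{6}$$

**Step 3: all $\theta$ at once.** We reduce to polynomially many members, a standard device in universal coding [9, 16]. Define a measure on pairs $(x,z)$ by
$$\mu(x,z)=\sup_\theta P_\theta(X=x,\ Z=z).$$
We claim that, for some $T$ polynomial in $\ell$, every set $F$ of pairs satisfies
$$\mu(F)\le2T\sup_\theta P_\theta\bigl((X,Z)\in F\bigr).\tag{7}$$

Let $s=(s_0,\dots,s_{2\ell})$ list the states at times $0,k,\dots,m$. By the Markov property,
$$P_\theta(s,x,z)=P_\theta(s_0)\prod_{j=1}^{2\ell}P_\theta(s_j,a_j,z_j\mid s_{j-1}).$$
By stationarity, this depends on $(s,x,z)$ only through its *type*: the state $s_0$ and the number of occurrences of each quadruple $(s_{j-1},s_j,a_j,z_j)$. The number of types is at most
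$$T=|\mathcal S|\,(2\ell+1)^{|\mathcal S|^22^k|\mathcal Z|}.$$

For each type, choose a member attaining at least half of $\sup_\theta P_\theta(s,x,z)$. Every $P_\theta(s,x,z)$ is then at most twice the sum of $P_{\theta'}(s,x,z)$ over the chosen members $\theta'$. Sum over $s$, take the supremum over $\theta$, and sum over $F$. This proves (7).

**Step 4: random coding.** Draw $M=2^{b+1}\le4\cdot2^{rm}$ words $c_1,\dots,c_M$ independently from $P(\cdot\mid G_m)$, a law that is at most $KP$. Call $z$ *bad for $i$* if $c_i$ does not match $z$, or if some $c_j$ with $j\ne i$ does. Let
$$e_i=\frac1{P(c_i)}\sum_{z\text{ bad for }i}\mu(c_i,z).$$
For every $\theta$, this bounds the probability of receiving a bad $z$ when $c_i$ is sent. Using (6), and then (7) and (5),
$$\begin{aligned}\mathbb E\,e_i&\le K\sum_{x,z}\mu(x,z)\Bigl(\mathbf 1\{x\text{ does not match }z\}+MK2^{-m(r+\delta)}\Bigr)\\&\le2TK\Bigl(2e^{-\ell\delta^2/B^2}+4K2^{-\delta m}\Bigr).\end{aligned}$$
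This is at most $\varepsilon/2$ for all large $\ell$.

Fix an outcome in which the average of the $e_i$ is at most $\varepsilon/2$. At least half of the indices have $e_i\le\varepsilon$. Keep $2^b$ of them as the messages.

The decoder $D_\theta$ computes $Z$ and outputs the first message whose word matches $Z$, or a default message if there is none. It is correct unless $Z$ is bad for the sent index. Each probability $P_\theta(a,w)$ that it needs is a sum over at most $|\mathcal S|^{k+1}$ state paths, so its running time is bounded independently of $\theta$. ∎

## 4. The outer code

The next proof uses Spielman's recursion [12] and the bit-flipping algorithm of Sipser and Spielman [17].

**Lemma 3.** *For every integer $q\ge3$ there is $\gamma>0$ with the following property. For every power $N$ of $q$, there is a binary code with $N$ message bits and length $n\le(1+3/q)N$ that corrects any set of at most $\gamma N$ errors. Encoding and decoding take $O(N)$ operations.*

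*Proof.* Put $d=8q$, and let $\gamma\le1/6$ be small in terms of $q$. If $\gamma N<1$, use the identity code. Assume from now on that $\gamma N\ge1$.

**An expander.** Take a deck with $dq$ copies of each of $N/q$ labels, called *checks*. Shuffle it and deal $N$ hands of $d$ cards. Let $\Gamma(i)$ be the set of checks in hand $i$, and let $\Gamma(A)=\bigcup_{i\in A}\Gamma(i)$. We claim that some deal satisfies
$$|\Gamma(A)|\ge\tfrac78d|A|\qquad\text{whenever }|A|\le3\gamma N.\tag{8}$$

If a set of size $a\le3\gamma N$ fails, then at least $qa$ of its $da$ cards repeat an earlier label among those cards. Each card does so with conditional probability at most $da\cdot dq/(dN-da)\le2dqa/N$. So some set of size $a$ fails with probability at most
$$\binom Na2^{da}\Bigl(\frac{2dqa}N\Bigr)^{qa}\le\Bigl(e\,2^d(2dq)^q(3\gamma)^{q-1}\Bigr)^a\le3^{-a},$$
for small enough $\gamma$. Since $\sum_{a\ge1}3^{-a}<1$, the claim follows.

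Fix such a deal. Let $\Phi$ be the $(N/q)\times N$ matrix over $\mathbb F_2$ whose $i$th column is the indicator of $\Gamma(i)$.

**Error reduction.** Suppose we are given a copy $v'$ of $v\in\mathbb F_2^N$ with at most $\gamma N$ errors, and a copy $h$ of $\Phi v$ with $t\le\gamma N$ errors. We show how to reduce the number of errors in $v'$ to at most $t/q$.

Call check $j$ *violated* if $(\Phi v')_j\ne h_j$. While some $\Gamma(i)$ contains more than $d/2$ violated checks, flip $v'_i$. Each flip lowers the number of violated checks, which starts at no more than $(d+1)\gamma N$. A flip affects the status of at most $d^2q$ bits. By keeping a list of flippable bits, we can therefore run the procedure in time $O(N)$.

Let $A$ be the current set of wrong bits, and suppose $|A|\le3\gamma N$. By (8), at least $2|\Gamma(A)|-d|A|\ge\frac34d|A|$ checks lie in exactly one $\Gamma(i)$ with $i\in A$. Hence
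$$\Gamma(A)\text{ contains at least }\tfrac34d|A|-t\text{ violated checks}.\tag{9}$$
It follows that $\frac34d|A|\le(d+2)\gamma N$, so in fact $|A|\le2\gamma N$. A flip changes $|A|$ by $1\le\gamma N$. By induction, $|A|\le2\gamma N$ and (9) hold throughout.

When the procedure stops, $\Gamma(A)$ contains at most $d|A|/2$ violated checks. Then (9) gives $|A|\le4t/d\le t/q$.

**The code.** Define recursively
$$\mathrm{Enc}_N(v)=(v,\ w,\ \Phi w),\qquad w=\mathrm{Enc}_{N/q}(\Phi v).$$
By induction $w$ has length at most $2N/q\le N$. We pad it with zeros when applying $\Phi$. The total length is at most $(1+3/q)N$.

To decode, apply error reduction to the received copies of $w$ and $\Phi w$. This leaves at most $\gamma N/q$ errors in $w$, so recursive decoding recovers $\Phi v$ exactly. A second error reduction, now with $t=0$, recovers $v$. Encoding and decoding both take time $O(N+N/q+N/q^2+\cdots)=O(N)$. ∎

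## 5. Proof of Theorem B

If $R\le0$, a single codeword suffices, so assume $R>0$. Make the following choices in order.

1. Choose $r\in(R,I^*)$ and $q\ge3$ with $r/(1+3/q)\ge R$.
2. Take $K$ from Lemma 1 and $\gamma$ from Lemma 3, and put $\varepsilon=(4K)^{-2/\gamma}$.
3. Take $m$, $b$, $c$ and $D_\theta$ from Lemma 2.

All of these stay fixed while $N$ runs through the powers of $q$.

A message is a $b\times N$ array of bits. Encode each row by Lemma 3. This gives an array with columns $u_1,\dots,u_n\in\{0,1\}^b$, where $n\le(1+3/q)N\le2N$. Send
$$c(u_1)\,c(u_2)\cdots c(u_n).$$
By Lemma 1 this word has positive probability. The length is $\Lambda=mn$, and the rate is $bN/(mn)\ge r/(1+3/q)\ge R$.

The decoder applies $D_\theta$ to each of the $n$ output blocks and then decodes each row. Since $m$ and $b$ are fixed, encoding and decoding take $O(\Lambda)$ operations.

Fix $\theta$ and a message. Decoding succeeds unless more than $\gamma N\ge\gamma n/2$ blocks are decoded wrongly. By (3) and Lemma 2, all blocks in a given set $A$ are decoded wrongly with probability at most $K^n\varepsilon^{|A|}$. There are at most $2^n$ sets $A$, so
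$$\Pr(\text{error})\le2^nK^n\varepsilon^{\gamma n/2}=2^{-n}=2^{-\Lambda/m}.$$
This proves Theorem B with $\kappa=1/m$, and hence Theorem A. ∎

## Appendix. An ending with polar codes

This appendix is not needed for the proof above. The codes of [1] consist of a stage of fixed size followed by Arıkan transforms [18] of growing size. We show that Lemma 2 also gives the conclusion of Theorem A with codes of that shape, again assuming only (1). The encoder now uses private randomness.

The next lemma is a variant of the fast-polarization argument of [19]. It uses the min-sum decoder, which is analyzed for memoryless channels in [20].

**Lemma 4.** *Let $\eta>0$ and $\beta<1/2$. There is $p>0$ such that, for every large $n=2^\tau$, some polar code of length $n$ and rate at least $1-\eta$ has a successive-cancellation decoder of complexity $O(n\log n)$ with the following property. If the random set $\mathcal E$ of flipped positions satisfies $\Pr(A\subseteq\mathcal E)\le p^{|A|}$ for all $A$, then the error probability is at most $n2^{-n^\beta}$.*

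*Proof.* Arıkan's encoder forms $(v\oplus w,w)$ from two recursively encoded halves $v$ and $w$. Each of the $n$ leaves of the recursion is an information bit or is frozen to $0$.

The decoder starts with the value $+1$ for a received $0$ and $-1$ for a received $1$. Let $\lambda,\lambda'$ be the values at positions $i$ and $i+n/2$. It decodes $v$ recursively from the values $\operatorname{sgn}(\lambda\lambda')\min(|\lambda|,|\lambda'|)$, and then $w$ from the values $(-1)^{v_i}\lambda+\lambda'$. An information leaf is decided by its sign. To bound the probability of a first error, we may replace all earlier decisions by the true bits.

A value $\lambda$ for a true bit $u$ has *margin* $\rho=(-1)^u\lambda$ and *weight* $\omega=p^{\rho/2}$, where $p<1$. The two rules produce margins at least $\min(\rho,\rho')$ and exactly $\rho+\rho'$. So they produce weights at most $\omega+\omega'$ and exactly $\omega\omega'$.

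The two combined values always depend on disjoint sets of received positions. Hence each leaf weight is bounded by a multilinear polynomial, with nonnegative coefficients, in the initial weights $\omega_i$.

Since $\omega_i\le\sqrt p+\mathbf 1\{i\in\mathcal E\}/\sqrt p$, expanding the product gives
$$\mathbb E\prod_{i\in A}\omega_i\le\zeta_0^{|A|},\qquad\zeta_0=2\sqrt p.$$
A wrong decision requires weight at least $1$. Its probability is therefore at most the number $\zeta_\tau$ obtained from $\zeta_0$ by applying $\zeta\mapsto2\zeta$ or $\zeta\mapsto\zeta^2$ along the path to the leaf.

Let $\sigma_j$ count the squarings among the first $j$ steps. Step $j$ increases $2^{-\sigma_j}\log\zeta_j$ by at most $2^{-\sigma_j}$, so
$$\log\zeta_\tau\le2^{\sigma_\tau}\Bigl(\log\zeta_0+\sum_{j=1}^\tau2^{-\sigma_j}\Bigr).$$
For a uniformly random leaf, the sum has mean $\sum_{j=1}^\tau(3/4)^j\le3$. It is therefore at most $6/\eta$ for all but an $\eta/2$ fraction of leaves. Also $\sigma_\tau\ge\beta\tau$ for all but a vanishing fraction.

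Freeze every leaf that fails either condition, and choose $p$ so that $\log\zeta_0=-1-6/\eta$. Every information leaf then has $\zeta_\tau\le2^{-n^\beta}$, and a union bound finishes the proof. ∎

**The construction.** Fix one member of the family. Choose $g$ so that
$$\Pr(S_0=s,\ S_g=s')\ge\tfrac12\Pr(S_0=s)\Pr(S_g=s')$$
for all its states $s,s'$. Conditioning on these two states shows that input events separated by a gap of $g$ symbols satisfy
$$P(E\cap F)\ge\tfrac12P(E)P(F).\tag{10}$$

Choose $r<I^*$ and $\eta>0$ with $(1-\eta)r>R>0$, and choose $\beta'\in(\beta,1/2)$. Take $p$ from Lemma 4 for $\eta$ and $\beta'$. Apply Lemma 2 with $\varepsilon=p/(2\psi)^3$, taking $m$ so large that $(1-\eta)rm/(m+g)\ge R$.

Encode as in Section 5, using Lemma 4 for the rows, but leave a gap of $g$ symbols after each inner codeword. Thus $\Lambda=n(m+g)$, and the rate is at least $R$. Let $C$ be the event that the input agrees with these $n$ inner codewords. By (10), $P(C)>0$.

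The encoder fills the gaps by sampling from $P(\cdot\mid C)$. This takes linear time, by one backward and one forward pass over the fixed member's chain $(S_j,X_j)$. The input and output then have joint law $P_\theta(\cdot\mid C)$. The decoder ignores the gaps.

Let $A$ be a nonempty set of blocks. Partition the $n$ blocks into the singletons of $A$ and the maximal runs of blocks outside $A$. There are at most $3|A|$ parts $J$. Let $C_J$ be the event that the input agrees with the inner codewords in $J$. Applying (2) and Lemma 2 in the numerator, and (10) in the denominator, gives
$$\Pr(\text{all blocks in }A\text{ are decoded wrongly})\le\frac{\psi^{3|A|}\,\varepsilon^{|A|}\prod_JP(C_J)}{2^{-3|A|}\prod_JP(C_J)}=p^{|A|}.$$

Lemma 4 now applies to each of the $b\le m$ rows. For every $\theta$ and every message, the error probability is at most $bn2^{-n^{\beta'}}$, which is at most $2^{-\Lambda^\beta}$ for large $n$. The complexity is $O(\Lambda\log\Lambda)$. ∎
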